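\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\C}{\mathrm{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hG}{\hat\Gamma}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\begin{document}
\title{Rieffel deformations of linear groups as quantum matrix groups}
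\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every Rieffel deformation $(A,\Delta)$ of a closed subgroup $G$ of $SL(n,\mb C)$, along any closed abelian subgroup and with any continuous $2$-cocycle, is a quantum matrix group. The quantized fundamental representation $\hat u$ is affiliated with $\M_n\ot A$, it generates $A$, and $(\id\ot\Delta)\hat u$ is the closure of $\hat u_{12}\hat u_{13}$. For algebraic $G$, representations of $A$ are the self-adjoint representations of the twisted Hopf $*$-algebra for which one explicit operator is essentially self-adjoint. For the Heisenberg-Lorentz quantum group this operator may be taken to be $\hat\alpha^*\hat\alpha+\hat\beta^*\hat\beta+\hat\gamma^*\hat\gamma+\hat\delta^*\hat\delta$. In general the matrix cannot be replaced by its entries, which need not be affiliated with $A$.
\end{abstract}
\maketitle
\tableofcontents

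\section{Introduction}
The Heisenberg-Lorentz quantum group is the Rieffel deformation of $SL(2,\mb C)$ along the unipotent upper triangular matrices. Kasprzak \cite{HL} proved that its $\C^*$-algebra is generated by four affiliated elements, that its representations form a distinguished class of representations of the commutation relations of \cite{WZ}, and that the comultiplication acts on the generators by matrix multiplication. Coordinates are also known for the deformation of $SL(2,\mb C)$ along the diagonal subgroup \cite{Kasp} and for a quantum Minkowski space \cite{Kasp2}. Each of these results rests on computations special to the example. For compact deforming groups the coordinate algebra is graded and direct methods apply, see \cite{Wang} and \cite[Section 12]{Meyer}. In general the deformed quantum group is known to exist \cite{Rf,EV,Kasp,SV}, but we know of no general result providing it with coordinates.

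This paper provides them. Let $G$ be any closed subgroup of $SL(n,\mb C)$, regarded as a real Lie group. (Closed subgroups of $GL(n-1,\mb C)$ are of this form.) Let $\Gamma\subset G$ be any closed abelian subgroup and $\Psi$ any continuous $2$-cocycle on $\hG$. Denote by $(A,\Delta)$ the deformed quantum group and by $\mc A$ the twisted Hopf $*$-algebra, with fundamental matrix $\hat u$. We prove the following.
\begin{itemize}
\item[1.] The matrix $\hat u$ is affiliated with $\M_n\ot A$ and generates $A$ in the sense of Woronowicz (Theorems \ref{aff} and \ref{gen}).
\item[2.] Representations of $A$ correspond bijectively to self-adjoint integrable representations of $\mc A$ (Theorem \ref{rep}). For algebraic $G$, integrability means that a single operator, acting on the representation space tensored with $L^2(\Gamma^2)$, is essentially self-adjoint.
\item[3.] $(\id\ot\Delta)\hat u$ is the closure of $\hat u_{12}\hat u_{13}$ in every pair of representations (Theorem \ref{com}).
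\item[4.] If $\Psi$ is small on the moduli of the eigenvalues of $\Gamma$, the auxiliary space can be dropped and the criterion becomes an exact analogue of Nelson's theorem (Theorem \ref{nelson}, Corollary \ref{cornel}). This covers every unipotent $\Gamma$ with every $\Psi$, and gives a new description of the representations also for the Heisenberg-Lorentz quantum group.
\end{itemize}
Two examples show that the form of these statements is forced. A single entry of $\hat u$ may admit no affiliated realization at all (Proposition \ref{counter}), so the entrywise statement of \cite{HL} is false for general $G$. Also, integrability cannot in general be read off from the Hopf $*$-algebra alone (Example \ref{twopi}), so item 4 needs some hypothesis. We do not claim that our numerical bound in item 4 is optimal. For a class of subgroups containing that of \cite{HL} we do obtain affiliation and comultiplication entry by entry (Proposition \ref{quad}). Generation is proved only for the matrix as a whole.

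The paper is organized in three levels. Section \ref{hopf} constructs $\mc A$. Section \ref{hilb} defines integrable representations and proves the Nelson type criterion. Section \ref{cstar} treats the $\C^*$-algebra. Its main idea is to quantize the graph of a matrix function instead of its entries. Twisting turns out to be an automorphism of a lattice of closed subspaces, compatible with orthogonal complements, and this removes the need for any stratification or gluing. The lattice argument is in Appendix \ref{appA}, and the commutator estimates are in Appendix \ref{appB}.

We use the crossed product approach of \cite{Kasp}, and Gaussian smearing is used much as in \cite[Section 3]{HL}. For a column $\hat x$ the operator $\hat x^*\hat x$ is a form sum. Form sums of $q$-commuting positive operators were used for quantum groups in \cite{DSSV}. Conditions modelled on Nelson's theorem have served as definitions of well-behaved representations, for instance in \cite{OPT}.

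For affiliated elements, morphisms and generators we follow \cite{Worgen}, and for regular operators \cite{Lance}. Representations of $\C^*$-algebras are nondegenerate. The symbol $\odot$ denotes the algebraic tensor product. We write $\pi$ for $\id\ot\pi$ on matrices. Scalar products are linear in the second variable, and $c,C$ denote positive constants.

\section{Hopf $*$-algebra level}\label{hopf}
\subsection{Twisted coordinate algebras}
We shall deform several spaces besides $G$, so we begin with general data. Let $\Gamma$ be a second countable abelian Lie group, written additively, with Lie algebra $\g$. Let $\theta:\hG\to\Gamma$ be a continuous homomorphism. It corresponds to the bicharacter $\Psi(\omega,\omega')=\langle\omega,\theta\omega'\rangle$. We identify $Y\in\g$ with the function on $\hG$ given by $\langle\omega,\exp tY\rangle=e^{itY(\omega)}$. Every continuous homomorphism $\hG\to\mb R$ is of this form. For a continuous homomorphism $h:\Gamma\to\mb R$ we write $h(Y)=h(\exp Y)$.

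Let $\mc R(\Gamma)$ and $\mc R(\hG)$ be the $*$-algebras of matrix coefficients of continuous finite dimensional representations, not necessarily unitary. By simultaneous triangularization, $\mc R(\hG)$ is generated by the functions $\langle\cdot,\gamma\rangle$, $e^Y$ and $Y$. Let $\sigma$ be such a representation of $\Gamma$ on a Hilbert space $V$. For $r\in\mc R(\hG)$ let $r^\sigma$ be the $\End V$-valued function obtained from $r$ by the substitutions
\[\langle\cdot,\gamma\rangle\mapsto\sigma(\gamma)\langle\cdot,\gamma\rangle,\qquad Y\mapsto Y-i\,d\sigma(Y),\]
the second being made in exponents too. We put $\sigma^\dagger(\gamma)=\sigma(-\gamma)^*$.

Let $X$ be a second countable locally compact $\Gamma$-space. Let $\mc R$ be a unital $*$-algebra of continuous functions on $X$ which is a union of finite dimensional invariant subspaces. A continuous function $F:X\to\Hom(V_1,V_2)$ is \emph{covariant} if
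\[F(\gamma p)=\sigma_2(\gamma)F(p)\sigma_1(\gamma)^{-1}\]
for given finite dimensional representations $\sigma_1,\sigma_2$. Then $F^*$ is covariant for $\sigma_2^\dagger,\sigma_1^\dagger$. A \emph{column} is a function $x:X\to V$ with entries in $\mc R$ and $x(\gamma p)=\sigma(\gamma)x(p)$.

Let $\mc B$ be the smash product of $\mc R$ and $\mc R(\hG)$. This is the $*$-algebra with underlying space $\mc R(\hG)\odot\mc R$, whose elements we write as $\sum r(T)f$, and with the rule
\begin{equation}\label{rule}x\,r(T)=r^\sigma(T)\,x\end{equation}
for every column $x$. Put $\lambda_\gamma=\langle T,\gamma\rangle$ and $\rho_\gamma=\Ad\lambda_\gamma$. The dual action $\hat\rho_\omega$ fixes $\mc R$ and sends $r(T)$ to $r(T+\omega)$. We define $\mc A\subset\mc B$ as the algebra of fixed points of the twisted dual action
\begin{equation}\label{twdual}\hat\rho^\theta_\omega=\rho_{\theta\omega}\circ\hat\rho_\omega.\end{equation}
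If we view elements of $\mc B$ as functions on $\hG\times X$, the fixed points are the functions $\hat f(\omega,p)=f((\theta\omega)p)$. Hence $f\mapsto\hat f$ is an equivariant linear bijection $\mc R\to\mc A$. For a column we have $\hat x=\sigma(\theta T)x$. As $\sigma(\theta T)$ is invertible, $\mc B$ is also the smash product of $\mc A$ and $\mc R(\hG)$, and \eqref{rule} holds for $\hat x$. For a covariant $F$ with entries in $\mc R$ put
\begin{equation}\label{Fhat}\hat F=\sigma_2(\theta T)\,F\,\sigma_1(\theta T)^{-1}.\end{equation}
Let $x$ list the entries of $F$. By \eqref{rule}, the entries of $\hat F$ are obtained from $\hat x$ by an invertible constant matrix. In particular they belong to $\mc A$.

\subsection{The group case}\label{groupcase}
Let $\Gamma\subset G\subset SL(n,\mb C)$ be as in the introduction. The group $\Gamma$ is closed in its Zariski closure, hence compactly generated. So $\hG$ is a finite product of copies of $\mb R$, $\mb T$ and cyclic groups. The class of a $2$-cocycle is determined by its commutator bicharacter \cite{Kl}, and the upper triangular part of the commutator with respect to this product is a bicharacter in that class. Cohomologous cocycles give isomorphic deformations, so we assume that $\Psi$ is a bicharacter.

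Define $\theta^t$ by $\langle\omega,\theta^t\omega'\rangle=\langle\omega',\theta\omega\rangle$. We apply the general construction to $X=G$, the action $g\mapsto\gamma_1g\gamma_2^{-1}$ of $\Gamma^2$, and the homomorphism $\theta\oplus\theta^t$. For skew $\Psi$ we have $\theta^t=-\theta$, which is the setting of \cite{HL}. In general our convention differs from that of \cite{Kasp} by a coboundary. We write $T=(T_l,T_r)$ and take for $\mc R$ the $*$-algebra $\mc O(G)$ generated by the matrix entries.

Let $\sigma$ be a direct sum of tensor products of the fundamental representation of $G$ and its conjugate. Viewed as a matrix function $u^\sigma$ on $G$ it is covariant, and
\[\hat u^\sigma=\sigma(\theta T_l)\,u^\sigma\,\sigma(\theta^tT_r)^{-1}.\]
By \eqref{rule} we have $\hat u^\sigma_{13}\hat u^\tau_{23}=\Omega\,\hat u^{\sigma\ot\tau}\,\Omega^{-1}$ with the constant matrix $\Omega=(\tau\circ\theta)^\sigma(0)$. Thus $\mc A$ is the usual cocycle twist of $\mc O(G)$. It is a Hopf $*$-algebra with $\Delta(\hat u^\sigma_{ij})=\sum_k\hat u^\sigma_{ik}\ot\hat u^\sigma_{kj}$. We omit $\sigma$ for the fundamental representation.

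For $G=SL(2,\mb C)$, the unipotent subgroup $\Gamma\cong\mb C$, $\langle z,z'\rangle=e^{i\Im(zz')}$ and $\theta z=-\frac s4\bar z$, we get
\[\hat u=\begin{pmatrix}\hat\alpha&\hat\beta\\ \hat\gamma&\hat\delta\end{pmatrix}
=\begin{pmatrix}1&-\frac s4T_l^*\\0&1\end{pmatrix}\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\begin{pmatrix}1&-\frac s4T_r^*\\0&1\end{pmatrix}.\]
These are the Heisenberg-Lorentz coordinates of \cite{HL}.

\section{Hilbert space level}\label{hilb}
A \emph{representation} $\varrho$ of a unital $*$-algebra on a Hilbert space $H$ is a unital action on a dense subspace $D$ with $\varrho(a^*)\subset\varrho(a)^*$. It is \emph{self-adjoint} if $D=\bigcap_a\Dom(\varrho(a)^*)$. The graph topology on $D$ is given by the seminorms $\|\varrho(a)\xi\|$.

A unitary representation $\lambda$ of $\Gamma$ gives, by the spectral theorem, operators $r(T)$ with $\langle T,\gamma\rangle=\lambda_\gamma$. A vector is \emph{entire} if it is in the domain of $r(T)$ for all $r\in\mc R(\hG)$. Entire vectors are produced by the Gaussian mollifiers $J_\ep$ of Appendix \ref{appA}.

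On $L^2(\Gamma)$ let $(\lambda_\gamma\phi)(\gamma')=\phi(\gamma'-\gamma)$, and let $f(Q)$ be multiplication by $f$. Let $\mc S$ be the space of $\phi\in L^2(\Gamma)$ such that $f\phi$ is an entire vector for all $f\in\mc R(\Gamma)$. It is invariant under $\mc R(\Gamma)$, $\mc R(\hG)$ and $J_\ep$. If $\phi\in\C_c(\Gamma)$, then $J_\ep\phi\in\mc S$ and $fJ_\ep\phi\to f\phi$ in $L^2$ for all $f\in\mc R(\Gamma)$. So $\mc S$ is dense in $L^2(\Gamma,f\,d\gamma)$ for every $f\geq1$ in $\mc R(\Gamma)$.

A representation $\varrho$ of $\mc A$ on $D$ induces a representation $\tilde\varrho$ of $\mc B$ on $\mc S\odot D\subset L^2(\Gamma;H)$. Here $r(T)$ acts on the first factor, and $(\tilde\varrho(a)\xi)(\gamma)=\varrho(\rho_{-\gamma}a)\xi(\gamma)$ for $a\in\mc A$. In particular
\[\tilde\varrho(x)=\sigma(\theta T)^{-1}\sigma(Q)\,\varrho(\hat x),\]
and the entries of this column and their adjoints commute.

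In this section we fix a column $x$ which embeds $X$ as a closed subset of $V$ and whose entries generate $\mc R$ as a unital $*$-algebra. In the group case $x$ lists the entries of $u$. Suppose that $\tilde\varrho(x^*x)$ is essentially self-adjoint. By Nelson's theorem \cite[Theorem 5]{Nel}, the real and imaginary parts of the $\tilde\varrho(x_i)$ are then essentially self-adjoint and have a joint spectral measure $E$ on $V$.

\begin{defin}\label{integr}
The representation $\varrho$ is \emph{integrable} if $\tilde\varrho(x^*x)$ is essentially self-adjoint and $E$ is supported in $X$.
\end{defin}

For a polynomial $f$ in $x$ and $\bar x$ we have $\tilde\varrho(f)\subset\int f\,dE$. Hence $E$ is supported in the zero set of every polynomial vanishing on $X$. \emph{If $X$ is real algebraic, the support condition is therefore automatic.}

We now remove the auxiliary space. Choose a basis $f_0=1,f_1,\dots,f_k$ of the span of $1$ and all $x_i,\bar x_i$ in which $\Gamma$ acts by lower triangular matrices, with diagonal entries $\chi_i$. Put $h_i=\log|\chi_i|$ and $Y_i=h_i\circ\theta\in\g$. For homomorphisms $h,h':\Gamma\to\mb R$ define $\psi(h,h')$ by $\Psi(e^{ith},e^{it'h'})=e^{itt'\psi(h,h')}$. Let
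\[\kappa=\max_{i,j}|\psi(h_j,h_i)|=\max_{i,j}|h_i(Y_j)|,\qquad L_\delta=\sum_i\delta^{2i}\hat f_i^*\hat f_i .\]

\begin{thm}\label{nelson}
Assume that $\kappa<\pi/12$. There is $\delta_0>0$ such that, for $0<\delta\leq\delta_0$ and every representation $\varrho$ of $\mc A$, the operator $\tilde\varrho(x^*x)$ is essentially self-adjoint if and only if $\varrho(L_\delta)$ is. If all $\chi_i$ are unitary, $L_\delta$ may be replaced by $\sum e_i^*e_i$, where $(e_i)$ is any finite family with the same span as the entries of $\hat x$.
\end{thm}
\begin{proof}
We use the terminology of Appendix \ref{appB}. Put $y=(\delta^if_i)$, let $\sigma$ now denote its representation, and put $a=\hat y=\sigma(\theta T)y$. These are triangular tuples whose spans are closed under the involution, and $L_\delta=L_a$. We have $\angle(a,a)\leq2\kappa$ and $\angle(y,a)\leq\kappa$. By Lemma \ref{pos}, for small $\delta$ and $p\in\{y,a\}$,
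\begin{equation}\label{apriori}c\|pp\,\xi\|\leq\|L_p\xi\|\leq C\|pp\,\xi\|,\end{equation}
where $pp$ is the tuple $(p_ip_j)$. Since $L_p\geq1$, it is essentially self-adjoint exactly when its range is dense. We omit $\varrho$ and $\tilde\varrho$ where no confusion can arise.

\emph{Step 1: $\varrho(L_a)$ has dense range if and only if $\tilde\varrho(L_a)$ has.}
Put $L=\varrho(L_a)$ and $L^\gamma=\varrho(\rho_{-\gamma}L_a)$. The tuple $\rho_{-\gamma}a=\sigma(\gamma)a$ transforms by the same representations as $a$. So Lemma \ref{pos} gives $\Re\langle L\zeta,L^\gamma\zeta\rangle\geq c\|\zeta\|^2$, with $c$ and $\delta_0$ independent of $\gamma$. Let $m_0(\gamma)=\|\sigma(\gamma)\|_2^2+\|\sigma(-\gamma)\|_2^2$, a function in $\mc R(\Gamma)$. Applying \eqref{apriori} in $\varrho$ and in $\varrho\circ\rho_{-\gamma}$ gives
\[\|L^\gamma\zeta\|\leq Cm_0(\gamma)\|L\zeta\|,\qquad\|L\zeta\|\leq Cm_0(\gamma)\|L^\gamma\zeta\|.\]
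If $L$ has dense range, apply Lemma \ref{FL} on $\mc S\odot D$ with $N=m_0(Q)\ot L$ and $K=\tilde\varrho(L_a)$. Conversely, if $\tilde\varrho(L_a)$ has dense range, apply it with $N=m_0(Q)\tilde\varrho(L_a)$ and $K=1\ot L$. This $N$ has dense range. Indeed, by the density of $\mc S$ in weighted spaces, a vector $\eta$ orthogonal to its range satisfies $\langle\eta(\gamma),L^\gamma\zeta\rangle=0$ almost everywhere for each $\zeta\in D$. So $\eta$ is orthogonal to the range of $\tilde\varrho(L_a)$.

\emph{Step 2: $\tilde\varrho(L_a)$ has dense range if and only if $\tilde\varrho(L_y)$ has.}
Let $(p,v)$ be $(y,a)$ or $(a,y)$, so that $v=\sigma(\pm\theta T)p$. Assume that $L_p$ has dense range. List the products of the functions $e^{\pm Y_i}$ with the monomials of degree at most $k$ in a basis of $\g$. Order them by degree, starting with $1$, and scale the list by $\delta$. This gives a triangular tuple $b(T)$ with $\angle(b,y),\angle(b,a)\leq\kappa$. The function $m=\sum b_j^2$ satisfies $\|\sigma(\pm\theta\omega)\|^2\leq Cm(\omega)$. We apply Lemma \ref{FL} with $N=L_p\,m(T)$ and $K=L_v$. Since $3\kappa<\pi/4$, Lemma \ref{pos} gives
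\[\Re\langle N\xi,K\xi\rangle=\Re\langle\xi,L_bL_pL_v\xi\rangle\geq c\|\xi\|^2 .\]
It remains to show that $K$ is bounded relative to $N$ and that $N$ has dense range.

Regard $m$ as an entire function on $\g^*+i\g^*$. Since $4\kappa<\pi/3$, there is a compact symmetric convex neighbourhood $U\subset\g^*$ of all $h_i+h_j$ on which $|2\eta(Y_l)|\leq\pi/3$ for all $l$. For $\eta\in U$, the vector $b(\tau+i\eta)$ is obtained from $b(\tau)$ by a matrix within $O(\delta)$ of a diagonal one with entries $e^{\pm i\eta(Y_l)}$. Hence, for small $\delta$,
\begin{equation}\label{tube}\Re\,m(\tau+i\eta)\geq c\,m(\tau)\qquad(\tau\in\g^*,\ \eta\in U).\end{equation}
By \eqref{rule}, $pp\,m(T)=\mathbf m(T)\,pp$ with $\mathbf m=m^{\sigma\ot\sigma}$. The matrix $\mathbf m$ is triangular and its entries are bounded by $Cm$. Its diagonal entries are translates of $m$ with imaginary parts $-(h_i+h_j)$, so by \eqref{tube} they have modulus at least $cm$. Thus $\|\mathbf m^{-1}\|\leq C/m$. Moving the functions of $T$ to the left, we can write $L_v=\sum r_{ij}(T)p_ip_j$ with $|r_{ij}|\leq Cm$. Therefore
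\[\|K\xi\|\leq C\|m(T)\,pp\,\xi\|\leq C\|pp\,m(T)\xi\|\leq C\|N\xi\|.\]

Let $\mc G$ be the closure of $pp(\mc S\odot D)$. It is covariant for $\sigma\ot\sigma$; let $J_\ep$ denote the corresponding mollifier. By \eqref{tube}, the function $e^{-\ep\tau^2}/m(\tau)$ is holomorphic with Gaussian decay on the tube over the interior of $U$. Shifting the contour, we see that it is the Fourier transform of a function on $\g$ which is integrable against $\|(\sigma\ot\sigma)(\exp Y)\|$. So $\mathbf m(T)^{-1}J_\ep$ is an integral of the operators $(\sigma\ot\sigma)(\gamma)\lambda_\gamma$, and it preserves $\mc G$. For $\zeta\in\mc G$ write
\[J_\ep^2\zeta=\bigl(\mathbf m(T)J_\ep\bigr)\bigl(\mathbf m(T)^{-1}J_\ep\zeta\bigr).\]
The first factor is bounded and maps $pp(\mc S\odot D)$ into $pp\,m(T)(\mc S\odot D)$. Letting $\ep\to0$, we see that the latter space is dense in $\mc G$. By \eqref{apriori}, the range of $N$ is dense in the range of $L_p$, as required.

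\emph{Step 3.} The commutative case is immediate: $\langle L_y\xi,(1+x^*x)\xi\rangle\geq\|\xi\|^2$, and both $\|L_y\xi\|$ and $\|(1+x^*x)\xi\|$ are equivalent to $\|yy\,\xi\|$. Lemma \ref{FL} applies in both directions, which proves the first assertion.

Now let all $\chi_i$ be unitary and put $K=1+\sum e_i^*e_i$. Let $a^1=(\hat f_i)$ be the unscaled tuple. Its span is spanned by $1$ and all $e_i,e_i^*$. By \eqref{braid}, $e_ie_i^*$ is a combination of the $e_j^*e_l$. Hence $\langle\zeta,K\zeta\rangle\geq c\|a^1\zeta\|^2$, and the same holds for $\alpha_g(K)$ for each $g\in\Gamma\times\hG$. As the diagonal characters of $a$ are unitary, \eqref{prod} gives
\[a_jK=\alpha_{g_j}(K)\,a_j+\sum_{l<j}\delta^{j-l}K_{jl}\,a_l.\]
Here $g_j\in\Gamma\times\hG$, and the $K_{jl}$ are combinations of the $\hat f_i^*\hat f_{i'}$ independent of $\delta$. For small $\delta$ we get $\Re\langle L_a\xi,K\xi\rangle\geq c\sum_j\|a^1a_j\xi\|^2$. So $\|K\xi\|$ and $\|L_a\xi\|$ are both equivalent to $\|aa\,\xi\|$, and Lemma \ref{FL} applies in both directions.
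\end{proof}

\begin{exa}\label{twopi}
Let $G=SL(3,\mb R)$, let $\Gamma$ consist of the positive diagonal matrices, and let $e^{h_1},e^{h_2}$ be the first two diagonal entries. Take the skew $\Psi$ with $\psi(h_1,h_2)=2\pi$. All matrices $\Omega$ of Section \ref{groupcase} equal $1$, so $\mc A=\mc O(G)$ as a Hopf $*$-algebra. Let $\varrho$ be evaluation at a point $g$ with $g_{11}g_{21}\neq0$. It is integrable for the trivial cocycle. For our $\Psi$, the operators $\tilde\varrho(u_{11})$ and $\tilde\varrho(u_{21})$ are restrictions of nonzero real multiples of $e^{R_1}$ and $e^{R_2}$, where
\[R_i=h_i(Q_l)-h_i(\theta T_l)-h_1(Q_r)+h_1(\theta^tT_r),\qquad[R_1,R_2]=-4\pi i.\]
These exponentials do not strongly commute, so $\varrho$ is not integrable. Thus no condition formulated in the Hopf $*$-algebra alone describes integrability for all $\Psi$.
\end{exa}

\section{$\C^*$-algebra level}\label{cstar}
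Let $B=\C_0(X)\rtimes\Gamma$, and let $A=A_X\subset\M(B)$ be the Landstad algebra of the twisted dual action \eqref{twdual}. We use the following facts from \cite[Sections 2 and 3]{Kasp}.
\begin{itemize}
\item The inclusion of $A$ into $\M(B)$ is a morphism, and $B=A\rtimes_\rho\Gamma$.
\item If $b\in\M(B)$ is $\hat\rho^\theta$-invariant and $\gamma\mapsto\rho_\gamma(b)$ is norm continuous, then $b\in\M(A)$.
\item If $X'\subset X$ is open and invariant, then $A_{X'}$ is an ideal of $A_X$ with quotient $A_{X\setminus X'}$.
\end{itemize}
A representation $\pi$ of $A$ on $H$ induces a representation $\Ind\pi$ of $B$ on $L^2(\Gamma;H)$. In it $\lambda$ acts by translations and $(a\xi)(\gamma)=\pi(\rho_{-\gamma}a)\xi(\gamma)$ for $a\in A$. Every representation of $B$ gives a spectral measure on $X$, which we denote by $E$.

For a closed subspace $\mc G\subset V\ot H$ put
\[\tilde{\mc G}=\{\xi\in L^2(\Gamma;V\ot H):\xi(\gamma)\in\sigma(\gamma)\mc G\text{ a.e.}\},\qquad\mc G^\flat=(\tilde{\mc G})^{-\theta}.\]
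The space $\tilde{\mc G}$ is covariant, and the twist is that of Appendix \ref{appA}. If $\mc G$ is the graph of a closed densely defined operator $S:V_1\ot H\to V_2\ot H$, we take $\sigma=\sigma_1\oplus\sigma_2$ and write $\tilde S$ and $S^\flat$ for the operators with these graphs.

\subsection{Affiliated element $\hat u$}
\begin{prop}\label{proj}
Let $P:X\to\End V$ be a continuous family of orthogonal projections with $P(\gamma p)V=\sigma(\gamma)P(p)V$. There is a projection $\hat P\in\End V\ot\M(A)$ such that
\[\Ran\Pi(\hat P)=(\Ran\Pi(P))^\theta\]
for every representation $\Pi$ of $B$. If $\pi$ is a representation of $A$ and $\mc G_\pi=\Ran\pi(\hat P)$, then
\begin{equation}\label{indP}\Ran\Ind\pi(\hat P)=\tilde{\mc G}_\pi,\qquad\Ran\Ind\pi(P)=\mc G_\pi^\flat.\end{equation}
\end{prop}
\begin{proof}
The space $\mc G=\Ran\Pi(P)$ is covariant. Let $B'=\End V\ot B$. The operators $\sigma(\theta T)J^\sigma_\ep$ are bounded continuous matrix functions of $T$, so they belong to $\M(B')$. Let $I$ be the closed span of all $\sigma(\theta T)J_\ep^\sigma PB'$. Define $I'$ in the same way from $\sigma^\dagger$ and $1-P$. By Lemma \ref{twist}, in each representation the ranges of the right ideals $I$ and $I'$ span $\mc G^\theta$ and its orthogonal complement. Hence $I^*I'=0$, and the closed right ideal $I\oplus I'$ acts nondegenerately in every representation. So it equals $B'$, and $I=\hat PB'$ for a projection $\hat P\in\M(B')$.

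By covariance of $\mc G^\theta$, the element $\rho_\gamma(\hat P)$ is the range projection of the idempotent $e=\sigma(\gamma)^{-1}\hat P\sigma(\gamma)$. That is,
\[\rho_\gamma(\hat P)=ee^*\bigl(1+(e-e^*)(e^*-e)\bigr)^{-1},\]
which is norm continuous in $\gamma$. Passing from $\Pi$ to $\Pi\circ\hat\rho_\omega$ changes neither $\mc G$ nor the entire vectors, and multiplies $\sigma(\theta T)$ by $\sigma(\theta\omega)$. So $\hat\rho_\omega(\hat P)=\rho_{-\theta\omega}(\hat P)$, which means that $\hat P$ is $\hat\rho^\theta$-invariant. Thus $\hat P\in\End V\ot\M(A)$. The formula for $\rho_\gamma(\hat P)$ gives the first equality in \eqref{indP}, and Lemma \ref{twist}(3) gives the second.
\end{proof}

\begin{thm}\label{aff}
Let $F:X\to\Hom(V_1,V_2)$ be covariant and let $P$ be the projection onto its graph. Then $\hat P$ is the graph projection of a regular operator $\hat F:V_1\ot A\to V_2\ot A$, and $(\hat F)^*=\widehat{F^*}$. In particular $\hat u$ is affiliated with $\M_n\ot A$.
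\end{thm}
\begin{proof}
For each $\pi$, the space $\mc G^\flat_\pi$ is the graph of $\int F\,dE$. By Lemma \ref{twist}(5), $\tilde{\mc G}_\pi$ is the graph of a closed densely defined operator, and hence so is $\mc G_\pi$. So the diagonal blocks $\hat P_{11}$ and $1-\hat P_{22}$ are injective in every representation of $A$, and they have dense ranges in $V_1\ot A$ and $V_2\ot A$. The range of $\hat P$ is therefore the graph of a densely defined operator with densely defined adjoint. This graph is complemented, so the operator is regular \cite[Chapter 9]{Lance}. The formula for the adjoint is Lemma \ref{twist}(4).
\end{proof}
Lemma \ref{dom} below shows that this notation agrees with \eqref{Fhat}.

\subsection{$\hat u$ as a generator of $A$}
We regard $\hat F$ as an element affiliated with $\End V\ot A$, where $V=V_1\oplus V_2$. Following \cite[Section 4]{Worgen}, $\hat F$ \emph{generates} $A$ if the following holds. Whenever $\pi$ is a representation of $A$ on $H$, $A'\subset\mathrm B(H)$ is a nondegenerate $\C^*$-algebra and $\pi(\hat F)$ is affiliated with $\End V\ot A'$, we have $\pi\in\Mor(A,A')$.

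\begin{thm}\label{gen}
Let $F:X\to\Hom(V_1,V_2)$ be a covariant closed embedding.
\begin{itemize}
\item[1.] $\hat F$ generates $A$. In particular $\hat u$ generates the Rieffel deformation of $\C_0(G)$.
\item[2.] A closed densely defined operator $S:V_1\ot H\to V_2\ot H$ equals $\pi(\hat F)$ for a representation $\pi$ of $A$ if and only if $S^\flat=\int F\,dE$ for a spectral measure $E$ on $X$. The representation $\pi$ is then unique.
\end{itemize}
\end{thm}
\begin{proof}
Identify $p\in X$ with the graph of $F(p)$, and let $\bar X$ be the closure of $X$ in the Grassmannian of $V$. The graphs form an open subset of the Grassmannian, in which $X$ is closed. So $X$ is open in $\bar X$, and each point of $\bar X\setminus X$ is a subspace meeting $V_2$ nontrivially. The function $P$ extends to $\bar X$, and its entries together with $1$ generate $\C(\bar X)$. The algebra $\bar A=A_{\bar X}$ is unital and contains $A$ as an ideal. The canonical map $\bar A\to\M(A)$ sends $\hat P$ to $\hat P$. We prove two claims.

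(a) \emph{The entries of $\hat P$ and $1$ generate $\bar A$ as a $\C^*$-algebra.} Let $\pi$ be the universal representation of $\bar A$, and let $v$ be a unitary commuting with these entries. Then $1\ot v$ commutes with $\lambda$ and preserves $\tilde{\mc G}_\pi$, so it preserves $\mc G^\flat_\pi$. By \eqref{indP} it commutes with $\C(\bar X)$, and hence with the whole crossed product. Thus $v$ commutes with $\pi(\rho_\gamma a)$ for $a\in\bar A$ and almost all $\gamma$, and by continuity with $\pi(a)$. The algebra generated by the entries and $1$ is therefore weakly dense in $\bar A^{**}$. By the Hahn-Banach theorem it equals $\bar A$.

(b) \emph{If $\pi$ is a representation of $\bar A$ and $\mc G_\pi$ is a graph, then $\pi|_A$ is nondegenerate.} Otherwise we may pass to a nonzero subrepresentation vanishing on $A$. Then the spectral measure of $\Ind\pi$ is carried by $\bar X\setminus X$. So $\mc G^\flat_\pi$ meets $V_2\ot L^2(\Gamma;H)$ nontrivially. By Lemma \ref{twist}(3) so does $\tilde{\mc G}_\pi$, which is a contradiction.

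To prove 1, let $\pi(\hat F)$ be affiliated with $\End V\ot A'$. Its graph projection has entries in $\M(A')$, so $\pi(\bar A)\subset\M(A')$ by (a). For each representation $\tau$ of $A'$, the range of $\tau\pi(\hat P)$ is a graph. By (b), $\tau\pi$ is nondegenerate on $A$. Hence $\pi(A)A'$ spans a dense subspace of $A'$.

In 2, necessity follows from \eqref{indP} and uniqueness from (a). Assume that $S^\flat=\int F\,dE$. The graph of $S^\flat$ is covariant and its projection is $\int P\,dE$. So $(E,\lambda)$ is a covariant pair and defines a representation $\Pi$ of $\C(\bar X)\rtimes\Gamma$. The projection $\Pi(\hat P)$ has the graph of $\tilde S$ as its range, so it is multiplication by a norm continuous function on $\Gamma$. By (a), $\Pi(\bar A)\subset\C_{\rm b}(\Gamma;\mathrm B(H))$. Evaluation at $0$ gives a representation $\pi$ of $\bar A$ for which $\mc G_\pi$ is the graph of $S$. Now apply (b).
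\end{proof}

\subsection{Representation theory of $A$}
For a representation $\Pi$ of $B$ on $\mc H$, let $\mc D$ be the space of $\xi\in\mc H$ such that, for all $f\in\mc R$, the vector $(\int f\,dE)\xi$ is defined and entire.

\begin{lem}\label{dom}
The space $\mc D$ carries a representation of $\mc B$ and is a core for each $\int f\,dE$, $f\in\mc R$. If $F$ is covariant with entries in $\mc R$, then $V_1\ot\mc D$ is a core of $\Pi(\hat F)$, and on it $\Pi(\hat F)$ is given by \eqref{Fhat}. A vector $\xi$ belongs to $\mc D$ if and only if, for every column $x$, $(\xi,\Pi(\hat x)\xi)$ is defined and entire.
\end{lem}
\begin{proof}
We have $\xi\in\mc D$ exactly when $(\xi,x\xi)$ is an entire vector of the graph of $\int x\,dE$ for every column $x$. Lemma \ref{twist}(1) now gives the invariance of $\mc D$ and the rule \eqref{rule}. Lemma \ref{twist}(3) gives the last assertion.

Suppose that $\xi$ has compact support with respect to $E$. Since $x\lambda_\gamma=\sigma(\gamma)\lambda_\gamma x$, the entries of any mollifier map $\xi$ into $\mc D$. Moreover $xJ_\ep\xi=J^\sigma_\ep x\xi\to x\xi$, which gives the first core property. Next, apply Lemma \ref{twist}(2) to the graph of $\int F\,dE$ over compactly supported vectors. It gives a core of $\Pi(\hat F)$ contained in $V_1\ot\mc D$. Finally, for $\xi\in V_1\ot\mc D$ put $\xi'=\sigma_1(\theta T)^{-1}\xi$. The pair $(\xi',F\xi')$ is entire, so $\xi\in\Dom\Pi(\hat F)$ and \eqref{Fhat} holds.
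\end{proof}

For a representation $\pi$ of $A$ put $D_\pi=\bigcap_x\Dom\pi(\hat x)$, the intersection being over all columns.

\begin{lem}\label{dpi}
There is a self-adjoint representation $d\pi$ of $\mc A$ on $D_\pi$ such that $\pi(\hat F)$ is the closure of $d\pi(\hat F)$ for every covariant $F$ with entries in $\mc R$. Moreover $\widetilde{d\pi}$ is a restriction of the representation of $\mc B$ given by $\Pi=\Ind\pi$.
\end{lem}
\begin{proof}
By \eqref{indP}, $\Pi(\hat F)=\widetilde{\pi(\hat F)}$. Let $0\ne\phi\in\mc S$. By Lemma \ref{dom}, $\phi\ot\eta\in\mc D$ if and only if $\eta\in D_\pi$, and then
\[\Pi(\hat x)(\phi\ot\eta)=\sigma(Q)\phi\ot\pi(\hat x)\eta.\]
Applying this to the entries of $\sigma(Q)^{-1}\phi$ and summing gives $\phi\ot\pi(\hat x)\eta\in V\ot\mc D$. So the entries of $\pi(\hat x)\eta$ lie in $D_\pi$. For $a\in\mc A$ we therefore have $\Pi(a)(\phi\ot\eta)=\phi\,\eta_a$, with a continuous function $\eta_a:\Gamma\to D_\pi$ independent of $\phi$. Put $d\pi(a)\eta=\eta_a(0)$. Then $\eta_a(\gamma)=d\pi(\rho_{-\gamma}a)\eta$. The identities defining a $*$-representation and the inclusion $d\pi(\hat F)\subset\pi(\hat F)$ hold after translation by almost every $\gamma$. By continuity they hold at $\gamma=0$.

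For $0\ne k\in\C_c(\Gamma)$, the bounded map $\zeta\mapsto\int k(\gamma)\sigma(\gamma)^{-1}\zeta(\gamma)\,d\gamma$ sends the graph of $\Pi(\hat F)$ onto that of $\pi(\hat F)$. For columns this shows that $\int k\xi\,d\gamma\in D_\pi$ whenever $\xi\in\mc D$. For general $F$ it then shows that $V_1\ot D_\pi$ is a core of $\pi(\hat F)$. In particular $D_\pi$ is dense.

If $\eta\in\Dom(d\pi(a)^*)$ for all $a$, then $\eta$ is in the domain of the adjoint of each row $d\pi(\hat x^*)$. The closure of this row is $\pi(\hat x)^*$ by Theorem \ref{aff}. Hence $\eta\in D_\pi$.
\end{proof}

\begin{thm}\label{rep}
Let $x$ be as in Section \ref{hilb}. For every representation $\pi$ of $A$, the representation $d\pi$ is integrable. Every integrable representation $\varrho$ of $\mc A$ is contained in $d\pi$ for exactly one $\pi$. Consequently $\pi\mapsto d\pi$ is a bijection from the representations of $A$ on $H$ onto the self-adjoint integrable representations of $\mc A$ on $H$.
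\end{thm}
\begin{proof}
Let $\varrho$ be any representation of $\mc A$, let $y$ be a column, and let $S$ be the closure of $\varrho(\hat y)$. Since $\sigma$ is locally bounded, $\C_c(\Gamma)\odot D$ is a core of $\tilde S$. By the density of $\mc S$ in weighted spaces, so is $\mc S\odot D$. The graph of $\tilde\varrho(\hat y)$ consists of entire vectors and is invariant under the mollifiers. So Lemma \ref{twist}(2) gives
\begin{equation}\label{flat}S^\flat=\overline{\tilde\varrho(y)}.\end{equation}

Take $\varrho=d\pi$ and $y=x\ot\bar x$. Then $S=\pi(\hat y)$ and $S^\flat=\int y\,dE$, where $E$ comes from $\Ind\pi$. By \eqref{flat}, $\mc S\odot D_\pi$ is a core of $\int y\,dE$. As $|y|=x^*x$, it is also a core of $\int x^*x\,dE$. So $d\pi$ is integrable.

Conversely, let $\varrho$ be integrable, with spectral measure $E$. The space $\mc S\odot D$ is a core of $\int x^*x\,dE$, hence of $\int x\,dE$. By \eqref{flat} with $y=x$ and Theorem \ref{gen}, there is a representation $\pi$ with $\pi(\hat x)=\overline{\varrho(\hat x)}$, and $E$ is the spectral measure of $\Ind\pi$. Since $\tilde\varrho(f)\subset\int f\,dE$ for $f\in\mc R$, we have $\mc S\odot D\subset\mc D$, and $\tilde\varrho$ agrees with the action of $\mc B$ there. Thus $D\subset D_\pi$ and $\varrho\subset d\pi$.

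If also $\varrho\subset d\pi'$, let $E'$ be the spectral measure of $\Ind\pi'$. Then $\int x^*x\,dE'$ extends the essentially self-adjoint operator $\tilde\varrho(x^*x)$. So $\int x\,dE'=\overline{\tilde\varrho(x)}$. This gives $\pi'(\hat x)^\flat=\pi(\hat x)^\flat$, hence $\pi'(\hat x)=\pi(\hat x)$ and $\pi'=\pi$. The last assertion holds because a self-adjoint representation has no proper extension.
\end{proof}

In the group case let $e^{h_1},\dots,e^{h_n}$ be the moduli of the eigenvalues of $\Gamma$ on $\mb C^n$. The moduli of the weights of $\Gamma^2$ on the entries of $u$ have logarithms $(h_i,-h_j)$. So $\kappa\leq2\max|\psi(h_i,h_j)|$, and Theorems \ref{nelson} and \ref{rep} give the following.

\begin{cor}\label{cornel}
Let $G$ be real algebraic and assume that $|\psi(h_i,h_j)|<\pi/24$ for all $i,j$. For small $\delta$, the representations of $A$ correspond bijectively to the self-adjoint representations of $\mc A$ in which $L_\delta$ is essentially self-adjoint. If all eigenvalues of $\Gamma$ have modulus one, the hypothesis holds for every $\Psi$, and $L_\delta$ may be replaced by $\sum_{i,j}\hat u_{ij}^*\hat u_{ij}$.
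\end{cor}
The hypothesis also holds for every skew $\Psi$ if the $h_i$ span a line, in particular for every $\Gamma\subset SL(2,\mb C)$. For the Heisenberg-Lorentz quantum group we obtain the criterion stated in the abstract.

\subsection{Comultiplication}
We return to the group case. The algebra $B\ot B$ is the crossed product for $G\times G$ and $\Gamma^4$, and its Landstad algebra is $A\ot A$. Primes refer to the second factor. Let $\Delta_B\in\Mor(B,B\ot B)$ send $f$ to $f(gg')$, $T_l$ to $T_l$ and $T_r$ to $T_r'$. As in \cite{Kasp,Kasp2}, the deformed comultiplication is the restriction to $A$ of
\[\Delta=\Ad\Upsilon\circ\Delta_B,\qquad\Upsilon=\langle T_r,\theta T_l'\rangle=\langle T_l',\theta^tT_r\rangle.\]
In any representation of $B\ot B$ we have $\Upsilon=\int\lambda_{(0,\theta\omega)}\,dE'(\omega)$, where $E'$ is the spectral measure of $T_l'$. This measure commutes with the first factor. There is a similar formula with the factors exchanged. So on $\mc D$,
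\begin{equation}\label{ups}\Upsilon u^\sigma\Upsilon^*=u^\sigma\,\sigma(\theta T_l'),\qquad\Upsilon u'^\sigma\Upsilon^*=\sigma(\theta^tT_r)^{-1}u'^\sigma.\end{equation}
The unitary $\Upsilon$ preserves entire vectors. Applying \eqref{ups} and its analogue for $\Upsilon^*$ successively to the two factors of a product $f(g)f'(g')$ shows that $\Upsilon\mc D=\mc D$.

Formula \eqref{ups} also holds for the right regular representation $R$ in place of $\sigma$. It gives $(\id\ot\Delta)W=W_{12}W_{13}$ for the multiplicative unitary $W=R(\theta T_l)\,u^R\,R(\theta^tT_r)^{-1}$, whose slices are dense in $A$. This confirms that $\Delta$ is the comultiplication of \cite{Kasp,HL}.

\begin{thm}\label{com}
Let $\pi_1,\pi_2$ be representations of $A$ and let $\pi=(\pi_1\ot\pi_2)\circ\Delta$. Then $d\pi$ extends $(d\pi_1\ot d\pi_2)\circ\Delta$, and $D_{\pi_1}\odot D_{\pi_2}$ is dense in $D_\pi$ in the graph topology. In particular
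\[\pi(\hat u)=\overline{\pi_1(\hat u)_{12}\,\pi_2(\hat u)_{13}}.\]
\end{thm}
\begin{proof}
Put $\pi_{12}=\pi_1\ot\pi_2$. Since $\Ind\pi_{12}=\Ind\pi_1\ot\Ind\pi_2$, we have $d\pi_1\ot d\pi_2\subset d\pi_{12}$. For columns $x_1,x_2$ on $G$, the operator $\pi_{12}(\widehat{x_1\ot x_2})$ therefore extends the closed tensor product $\pi_1(\hat x_1)\ot\pi_2(\hat x_2)$. Its adjoint extends the tensor product of the adjoints, so the two operators are equal. Hence
\begin{equation}\label{tens}D_{\pi_1}\odot D_{\pi_2}\text{ is dense in }D_{\pi_{12}}\text{ in the graph topology.}\end{equation}

The function $\sigma(gg')$ is not covariant under $\Gamma^4$, so we enlarge it. Fix $\sigma$ as in Section \ref{groupcase}, acting on $V$. Let $\mc N\subset\End V$ be the span of $\sigma(\Gamma)$. Let $Z=\Hom(\mc N,\End V)$, with $\Gamma^2$ acting by left and right multiplication, and let $z$ be the coordinate column of $Z$. The map
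\[G\times G\to Z,\qquad(g,g')\mapsto\bigl(\nu\mapsto\sigma(g)\nu\sigma(g')\bigr)\]
is equivariant for the two outer copies of $\Gamma$. It induces a morphism from $\C_0(Z)\rtimes\Gamma^2$ to $B\ot B$. Let $\Phi$ be this morphism followed by $\Ad\Upsilon$. Let $x$ list the entries of $u^\sigma$, and let $z^1$ be the part of $z$ which lists the entries of the value at $\nu=1$. By Proposition \ref{proj}, $\Phi(\hat z^1)=\Delta(\hat x)$, because both sides arise by twisting the same graph and conjugating by $\Upsilon$.

By \eqref{ups} and Lemma \ref{dom}, $\Phi$ sends the matrix $\hat z(\nu)$, on $\mc D$, to $\hat u^\sigma_{12}\,\nu\,\hat u^\sigma_{13}$. The entries of these matrices span a $\Gamma^4$-invariant subspace of $\mc A\odot\mc A$. So there are a column $y$ on $G\times G$ and an injective constant matrix $\iota$ such that, in every representation of $B\ot B$, $\Phi(\hat z)$ extends $\iota\hat y|_{\mc D}$ and its adjoint extends $\hat y^*\iota^*|_{\mc D}$. By Lemma \ref{dom}, $\mc D$ gives cores for both $\hat y$ and $\hat y^*$. Hence $\Phi(\hat z)=\iota\hat y$. The right hand side is regular over $A\ot A$, so Theorem \ref{gen} gives $\Phi\in\Mor(A_Z,A\ot A)$.

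Put $\tau=\pi_{12}\circ\Phi$, a representation of $A_Z$. By \eqref{tens}, $D_{\pi_1}\odot D_{\pi_2}$ is a core of $\tau(\hat z)=\iota\,\pi_{12}(\hat y)$. By Lemma \ref{dpi}, $\tau(\hat z^1)$ is the closure of the corresponding component of $\tau(\hat z)$. So $D_{\pi_1}\odot D_{\pi_2}$ is a core of $\tau(\hat z^1)=\pi(\hat x)$, and there this column acts by the algebraic comultiplication. Since $\sigma$ is arbitrary, the first assertion follows.

By Lemma \ref{dpi}, $\mb C^n\ot(D_{\pi_1}\odot D_{\pi_2})$ is now a core of both $\pi(\hat u)$ and $\pi(\hat u)^*$. On it $\pi(\hat u)$ agrees with $\pi_1(\hat u)_{12}\pi_2(\hat u)_{13}$, and $\pi(\hat u)^*$ agrees with the product of the adjoints in the opposite order. So the product, on its natural domain, lies between $\pi(\hat u)$ restricted to this core and $\pi(\hat u)^{**}=\pi(\hat u)$.
\end{proof}

\subsection{Single matrix coefficients}
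\begin{prop}\label{quad}
Let $\Gamma\subset G$ be connected, with $(\gamma-1)(\gamma'-1)=0$ in $\M_n$ for all $\gamma,\gamma'\in\Gamma$. Then each $\hat u_{ij}$ defines an element affiliated with $A$ whose image under any $\pi$ is the closure of $d\pi(\hat u_{ij})$. In each pair of representations, $\Delta(\hat u_{ij})$ is the closure of $\sum_k\hat u_{ik}\ot\hat u_{kj}$ on $D_{\pi_1}\odot D_{\pi_2}$.
\end{prop}
\begin{proof}
Put $a=\hat u_{ij}$ and choose a column $y$ with $a$ and $a^*$ among the entries of $\hat y$. These entries are mutually adjoint operators on $\Dom\hat y\subset A$. Let $S$ be the closure of the first. Its localization at $\pi$ is the closure of $d\pi(a)$, because $\pi(\Dom\hat y)H$ and $D_\pi$ are both cores of $\pi(\hat y)$. By Pierrot's theorem \cite[Th\'eor\`eme 1.18]{Pi}, a closed densely defined operator with densely defined adjoint is regular if localization commutes with taking its adjoint in all irreducible representations. So it suffices to prove that $d\pi(a)^*=\overline{d\pi(a^*)}$ for irreducible $\pi$.

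For an invariant Borel set, the corresponding spectral projection of $\Ind\pi$ commutes with $B$ and with the multiplication operators implementing $\hat\rho^\theta$. It therefore lies in $1\ot\pi(A)'$ and is trivial. Orbits of the unipotent group $\Gamma^2$ in $\M_n$ are closed, so $E$ is carried by one orbit $O$, and $\pi$ factors through $A_O$. The orbit is a vector group, and $u_{ij}$ restricts to a polynomial of degree at most two on it.

The quantized real linear coordinates of $O$ have scalar commutators, and the sum of their squares is essentially self-adjoint by Theorems \ref{nelson} and \ref{rep}. By the theorems of Nelson and Stone-von Neumann, they act in a Schr\"odinger representation on the Schwartz space, possibly with no degrees of freedom. There $a$ is a polynomial of degree at most two in positions and momenta. Let $N$ be the number operator. Such a polynomial changes the eigenvalue of $N$ by at most two and is $N$-bounded. So its commutators with $\varphi(\ep N)$ are uniformly bounded, where $\varphi\in\C_c^\infty(\mb R)$ equals $1$ near $0$. Hence its minimal and maximal realizations coincide. The statement on $\Delta$ follows from Theorem \ref{com}.
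\end{proof}
This applies to the Heisenberg-Lorentz quantum group, including the element $\hat\beta$ obtained by gluing in \cite{HL}. It also applies to the abelian unipotent radicals of the maximal parabolic subgroups of $SL(n,\mb C)$. It does not extend to all unipotent subgroups.

\begin{prop}\label{counter}
There is a Rieffel deformation of $SL(28,\mb R)$ along a unipotent subgroup $\Gamma\cong\mb R^2$, and an entry $a$ of $\hat u$, with the following property. No element $S$ affiliated with $A$ satisfies $\pi(S)\supset d\pi(a)$ and $\pi(S)^*\supset d\pi(a^*)$ for all $\pi$.
\end{prop}
\begin{proof}
Identify $\mb R^{28}$ with the real polynomials of degree at most $6$ in two variables, with the monomial basis. Let $\Gamma=\mb R^2$ act by translations and let $\theta\neq0$ be skew. Let $a$ be the diagonal entry of $\hat u$ belonging to the polynomial $1$. The corresponding entry of $\gamma_1g\gamma_2^{-1}$ is the value of the polynomial $g1$ at $\gamma_1$.

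Let $\pi_g$ be the restriction to $A$ of the regular representation of $B$ on $L^2(\Gamma^2)$ at the point $g$. By skewness, $\sigma(\theta T_l)\sigma(Q_l)=\sigma(Q_l+\theta T_l)$. The two components of $Q_l+\theta T_l$ form a canonical pair $q,p$. So, on the span of the Hermite functions, both $d\pi_g(a)$ and $d\pi_g(a^*)$ are the Weyl quantization of $g1$, in a multiple of the Schr\"odinger representation.

Choose a continuous path $g_t$ for which this operator is
\[K_t=\tfrac12(q^3p+pq^3)+t(p^2+q^2)^3.\]
For $t\neq0$ it is essentially self-adjoint by the Kato-Rellich theorem. So $\pi_{g_t}(S)$ would be self-adjoint. The map $g\mapsto\pi_g(b)$ is strongly continuous for $b\in\M(A)$. Applying this to the $z$-transform of $S$ and its adjoint shows that $\pi_{g_0}(S)$ would be a self-adjoint extension of a multiple of $K_0$. But $K_0$ is proportional to $-i(q^3\partial_q+\frac32q^2)$. On each half-line, its deficiency equations have the solutions $|q|^{-3/2}\exp(\pm1/(2q^2))$. Only those with the minus sign are square integrable, and they extend smoothly by zero. So exactly one deficiency index vanishes, and no multiple of $K_0$ has a self-adjoint extension.
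\end{proof}

\appendix
\section{Twisting of covariant subspaces}\label{appA}
Let $\lambda$ be a unitary representation of $\Gamma$ on $\mc H$, and let $\sigma$ be a finite dimensional representation on $V$. A closed subspace $\mc G\subset V\ot\mc H$ is \emph{covariant} if it is invariant under all $\sigma(\gamma)\ot\lambda_\gamma$. Then $\mc G^\perp$ is covariant for $\sigma^\dagger$. Let $\mc G_\infty$ be the space of entire vectors in $\mc G$. Put $w=\sigma(\theta T)$ and
\[\mc G^\theta=\overline{w\,\mc G_\infty}.\]
Fix a basis $Z_j$ of $\g$ and let $k_\ep$ be the corresponding heat kernel on $\g$. The \emph{mollifier} is
\[J_\ep^\sigma=\int_\g k_\ep(Y)\,\sigma(\exp Y)\ot\lambda_{\exp Y}\,dY=\exp\Bigl(-\ep\sum_j\bigl(Z_j(T)-i\,d\sigma(Z_j)\bigr)^2\Bigr).\]
We omit $\sigma$ when it is trivial or clear from the context. The mollifier preserves covariant subspaces, commutes with $w$, and tends strongly to $1$ as $\ep\to0$. By the second formula, $r(T)J_\ep$ is bounded for every $r\in\mc R(\hG)$.

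\begin{lem}\label{twist}
Let $\mc G$ be covariant.
\begin{itemize}
\item[(1)] $\mc G_\infty$ is dense in $\mc G$ and invariant under $r^\sigma(T)$ for all $r\in\mc R(\hG)$.
\item[(2)] $\mc G^\theta$ is covariant. If $\mc G_0$ is dense in $\mc G$, then $\mc G^\theta$ is the closed span of the spaces $wJ_\ep\mc G_0$, $\ep>0$.
\item[(3)] $(\mc G^\theta)_\infty=w\,\mc G_\infty$ and $(\mc G^\theta)^{-\theta}=\mc G$. So twisting is an automorphism of the lattice of covariant subspaces. It fixes $V'\ot\mc H$ for every invariant $V'\subset V$.
\item[(4)] $(\mc G^\theta)^\perp=(\mc G^\perp)^\theta$, the right hand side being formed with $\sigma^\dagger$.
\item[(5)] If $\sigma=\sigma_1\oplus\sigma_2$ and $\mc G$ is the graph of a closed densely defined operator from $V_1\ot\mc H$ to $V_2\ot\mc H$, then so is $\mc G^\theta$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Density follows from $J_\ep\mc G\subset\mc G_\infty$. For $\zeta\in\mc G_\infty$, the map $Y\mapsto(\sigma(\exp Y)\ot\lambda_{\exp Y})\zeta$ extends holomorphically to $\g+i\g$, with values in $\mc G$. The vector $r^\sigma(T)\zeta$ is a combination of values of its derivatives, translated by elements of $\Gamma$.

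(2) The operator $w$ commutes with $\sigma(\gamma)\ot\lambda_\gamma$. Moreover $wJ_\ep$ is bounded, and $wJ_\ep\zeta=J_\ep w\zeta\to w\zeta$ for entire $\zeta$.

(3) The bounded operator $w^{-1}J_\ep$ maps $w\,\mc G_\infty$ into $\mc G$, hence it maps $\mc G^\theta$ into $\mc G$. Letting $\ep\to0$ gives $w^{-1}(\mc G^\theta)_\infty\subset\mc G_\infty$. The opposite inclusion and the remaining statements are clear.

(4) Since $\sigma^\dagger(\theta T)=(w^*)^{-1}$, the spaces $\mc G^\theta$ and $(\mc G^\perp)^\theta$ are orthogonal. Apply this to $\mc G^\theta$ and $-\theta$. With $\mc K=(\mc G^\theta)^\perp$ it gives $\mc K^{-\theta}\subset\mc G^\perp$. By (3), $\mc K\subset(\mc G^\perp)^\theta$.

(5) The hypothesis means that $\mc G\cap(V_2\ot\mc H)=0$ and $\mc G^\perp\cap(V_1\ot\mc H)=0$. Both conditions are preserved, by (3) and (4).
\end{proof}

\section{Commutator estimates}\label{appB}
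The first lemma is a variant of the argument of Faris and Lavine \cite{FL}.
\begin{lem}\label{FL}
Let $N$ and $K$ be operators with the same domain. Assume that $N$ is closable with dense range, and that $\|K\xi\|\leq C\|N\xi\|$ and $\Re\langle N\xi,K\xi\rangle\geq c\|\xi\|^2$ for all $\xi$. Then $K$ has dense range.
\end{lem}
\begin{proof}
Let $\eta$ be orthogonal to the range of $K$, and choose $\xi_n$ with $N\xi_n\to\eta$. The sequence $K\xi_n$ is bounded, so $c\|\xi_n\|^2\leq\Re\langle N\xi_n-\eta,K\xi_n\rangle\to0$. Since $N$ is closable, $\eta=0$.
\end{proof}

The group $\Gamma\times\hG$ acts on $\mc B$ by $\alpha_{\gamma,\omega}=\rho_{-\gamma}\hat\rho_\omega$. A tuple $a=(a_0,\dots,a_k)$ in $\mc B$ is \emph{triangular} if $\alpha_{\gamma,\omega}a=\sigma(\gamma)\mu(\omega)a$ for commuting lower triangular representations $\sigma$ of $\Gamma$ and $\mu$ of $\hG$. Then $a=\mu(T)x$ for a column $x$. We denote the diagonal entries by $\chi_i$ and $\mu_i$, and write $|\chi_i|=e^{h_i}$ and $|\mu_i|=e^{Y_i}$. The tuple $(a_i^*)$ is triangular for the complex conjugate representations. We put $L_a=\sum a_i^*a_i$.

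If $a'$ is a second triangular tuple, then \eqref{rule} gives
\begin{equation}\label{prod}a\ot a'=(\mu')^\sigma(0)\,\bigl(\mu(T)\ot\mu'(T)\bigr)(x\ot x').\end{equation}
The constant matrix $(\mu')^\sigma(0)$ is triangular for the product order. Its diagonal entries are $\langle\chi_i,\mu'_j\rangle$, where the pairing of $\hG$ with $\Gamma$ is extended by
\[\langle\omega e^h,\gamma e^Y\rangle=\langle\omega,\gamma\rangle\,e^{h(\gamma)+Y(\omega)-ih(Y)}.\]
Comparing with the product in the opposite order, we obtain
\begin{equation}\label{braid}a_ia'_j=\frac{\langle\chi_i,\mu'_j\rangle}{\langle\chi'_j,\mu_i\rangle}\,a'_ja_i+\sum c_{ij}^{kl}\,a'_la_k.\end{equation}
The sum is over $k\leq i$ and $l\leq j$ with $(k,l)\neq(i,j)$, and the coefficients depend only on $\sigma,\mu,\sigma',\mu'$. Thus moving $a'_j$ or $a_j'^*$ across $a_i^*a_i$ produces a leading factor with argument $\pm2\bigl(h_i(Y'_j)-h'_j(Y_i)\bigr)$. We define
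\[\angle(a,a')=\max_{i,j}|h_i(Y'_j)-h'_j(Y_i)|.\]
To \emph{scale} a tuple by $\delta$ is to replace $a_i$ by $\delta^ia_i$. If both tuples are scaled, the leading factor in \eqref{braid} is unchanged and $c_{ij}^{kl}=O(\delta)$.

\begin{lem}\label{pos}
Let $a,a',a''$ be triangular tuples with $\angle(a,a')+\angle(a,a'')+\angle(a',a'')<\pi/4$. There are $c,\delta_0>0$, depending only on their representations of $\Gamma\times\hG$, such that after scaling by $\delta\leq\delta_0$,
\[\Re\langle\xi,L_aL_{a'}L_{a''}\xi\rangle\geq c\sum_{i,j,k}\|a_ia'_ja''_k\,\xi\|^2\]
in every representation of a $*$-subalgebra of $\mc B$ containing the tuples.
\end{lem}
\begin{proof}
Put $b_{ijk}=a_ia'_ja''_k$. In the product $a_i^*a_i\,a_j'^*a'_j\,a_k''^*a''_k$, move $a_j'^*$ and then $a_k''^*$ to the far left by \eqref{braid}. The result is $q_{ijk}\,b_{ijk}^*b_{ijk}$ plus terms $b_I^*b_J$ with coefficients $O(\delta)$. The numbers $q_{ijk}\neq0$ do not depend on $\delta$. The modulus of their argument is at most twice the sum of the three angles, so $\Re q_{ijk}>0$. For small $\delta$ the remaining terms are absorbed by the Cauchy-Schwarz inequality.
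\end{proof}
Taking $a''=(1)$ gives the corresponding statement for two tuples. If all the tuples begin with $1$, the right hand side is at least $c\|\xi\|^2$.

\begin{thebibliography}{99}
\bibitem{DSSV} K. De Commer, G. Schrader, A. Shapiro, C. Voigt, \emph{Quantum $SL^+(N,\mb R)$ as a locally compact quantum group}, arXiv:2512.21579.
\bibitem{EV} M. Enock, L. Vainerman, \emph{Deformation of a Kac algebra by an abelian subgroup}, Comm. Math. Phys. 178 (1996).
\bibitem{FL} W. G. Faris, R. B. Lavine, \emph{Commutators and self-adjointness of Hamiltonian operators}, Comm. Math. Phys. 35 (1974).
\bibitem{HL} P. Kasprzak, \emph{The Heisenberg-Lorentz quantum group}, arXiv:0807.3401.
\bibitem{Kasp} P. Kasprzak, \emph{Rieffel deformation via crossed products}, J. Funct. Anal. 257 (2009); arXiv:math/0606333.
\bibitem{Kasp2} P. Kasprzak, \emph{Rieffel deformation of group coactions}, Comm. Math. Phys. 300 (2010); arXiv:1006.3416.
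\bibitem{Kl} A. Kleppner, \emph{Multipliers on abelian groups}, Math. Ann. 158 (1965).
\bibitem{Lance} E. C. Lance, \emph{Hilbert $\C^*$-modules}, Cambridge University Press, 1995.
\bibitem{Meyer} R. Meyer, \emph{Representations of $*$-algebras by unbounded operators: $\C^*$-hulls, local-global principle, and induction}, arXiv:1607.04472.
\bibitem{Nel} E. Nelson, \emph{Analytic vectors}, Ann. of Math. 70 (1959).
\bibitem{OPT} V. Ostrovskyi, D. Proskurin, L. Turowska, \emph{Unbounded representations of $q$-deformation of Cuntz algebra}, arXiv:0806.3503.
\bibitem{Pi} F. Pierrot, \emph{Op\'erateurs r\'eguliers dans les $\C^*$-modules et structure des $\C^*$-alg\`ebres de groupes de Lie semisimples complexes simplement connexes}, J. Lie Theory 16 (2006).
\bibitem{Rf} M. A. Rieffel, \emph{Non-compact quantum groups associated with abelian subgroups}, Comm. Math. Phys. 171 (1995).
\bibitem{SV} A. Skalski, A. Viselter, \emph{Convolution semigroups on Rieffel deformations of locally compact quantum groups}, arXiv:2311.04630.
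\bibitem{Wang} S. Wang, \emph{Deformations of compact quantum groups via Rieffel's quantization}, Comm. Math. Phys. 178 (1996).
\bibitem{Worgen} S. L. Woronowicz, \emph{$\C^*$-algebras generated by unbounded elements}, Rev. Math. Phys. 7 (1995).
\bibitem{WZ} S. L. Woronowicz, S. Zakrzewski, \emph{Quantum deformations of the Lorentz group. The Hopf $*$-algebra level}, Compositio Math. 90 (1994).
\end{thebibliography}
\end{document}
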